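\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\unsat}{\mathrm{unsat}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nmE}{\mathtt{nmE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximate Isomorphism of Dense Graphs:\\
A Lossless Encoding and Quasi-Polynomial Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
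The distance between two $n$-vertex graphs, up to isomorphism, is the fraction of the adjacency matrix that must be changed to make them isomorphic. In 1996, Arora, Frieze and Kaplan showed how to approximate this distance to within any additive constant in time $n^{O(\log n)}$. We prove that, under standard hypotheses, their running time is essentially optimal.

Assuming the Exponential Time Hypothesis (ETH), time $n^{\log n/\poly(\log\log n)}$ is needed even to distinguish distance at most $\e$ from distance at least $\frac12-\e$, for every constant $\e>0$. This gap is the widest possible. Assuming Gap-ETH, additive approximation to within a small constant takes time $n^{\Theta(\log n)}$.

We also consider the easier task of distinguishing isomorphic graphs from graphs that are far apart. We prove, unconditionally, that the Weisfeiler--Leman algorithm needs dimension $\Omega(\log n)$ for it, even at distance $\frac12-\e$, and this is tight. Furthermore, a polynomial-time algorithm for this task at small constant distance would decide isomorphism of $d\times d\times d$ tensors over $\F$ in time $2^{O(d)}$.

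All these results go through a single transformation, which turns matrices with arbitrarily many colors into ordinary graphs with only an arbitrarily small additive loss. It develops the connection, due to Goldreich and Wigderson, between robustly self-ordered graphs and non-malleable two-source extractors.
\end{abstract}

\section{Introduction}

We identify a graph $G=(V,E)$ with its adjacency predicate $G:V\times V\to\bits$. Two graphs are isomorphic when some bijection between their vertex sets preserves this predicate. When no bijection does, one may ask how close the best one comes.

\begin{definition}[Distance up to isomorphism]
For $n$-vertex graphs $G=(V,E)$ and $H=(V',E')$, let
\[
\Delta(G,H)=\min_{\pi}\ \Pr_{u,v\in V}\big[G(u,v)\neq H(\pi(u),\pi(v))\big],
\]
where $\pi$ ranges over the bijections from $V$ to $V'$, and $u,v$ are uniform and independent.
\end{definition}

Thus, $\Delta(G,H)\cdot n^2/2$ is the least number of edge insertions and deletions that turn $G$ into a copy of $H$. This is the distance used in the dense graph model of property testing. Computing it is known as the graph edit distance (or graph alignment) problem, and it is the basic case of quadratic assignment.

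Arora, Frieze and Kaplan~\cite{AFK} approximate $\Delta(G,H)$ to within an additive $\e$ in time $n^{O(\e^{-2}\log n)}$. Many dense problems, such as Max-Cut, have additive approximation schemes that run in \emph{polynomial} time. Whether $\Delta$ has one has remained open, and we know of no earlier super-polynomial lower bound.

Our starting point is the work of Goldreich and Wigderson~\cite{GW} on \emph{robustly self-ordered} graphs. In such a graph, a permutation of the vertices disturbs a number of edges proportional to the number of vertices it moves. They used these graphs to carry \emph{query} lower bounds from ordered objects to unlabeled graphs. We give a lossless form of their approach and use it to carry \emph{time} lower bounds.

\subsection{Our main results and motivation}

Our main result says that even the crudest nontrivial approximation of $\Delta$ takes quasi-polynomial time. The hypotheses ETH and Gap-ETH are recalled in Section~\ref{sec:time}.

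\begin{theorem}[Hardness with the widest gap]\label{thm:eth}
Assume ETH. For every constant $\e\in(0,\frac14)$ there is a constant $C$ such that no algorithm running in time $n^{\log n/(\log\log n)^C}$ distinguishes pairs of $n$-vertex graphs with $\Delta(G,H)\leq\e$ from pairs with $\Delta(G,H)\geq\frac12-\e$.
\end{theorem}

The constant $\frac12$ cannot be increased. Indeed, if the edge densities are $\rho$ and $\rho'$, then $\Delta\geq(1-\frac1n)|\rho-\rho'|$, whereas a random bijection shows that $\Delta\leq\frac12+\frac12(\rho-\rho')^2$. Hence, counting edges distinguishes distance at most $\e$ from distance above $\frac12+\e$. Under a stronger hypothesis we match the running time of~\cite{AFK} up to the constant in the exponent.

\begin{theorem}[The exponent is logarithmic]\label{thm:gapeth}
Assume Gap-ETH. There are constants $\e_0,c>0$ such that no algorithm running in time $n^{c\log n}$ approximates $\Delta$ on $n$-vertex graphs to within an additive $\e_0$.
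\end{theorem}

Both reductions are deterministic, so the randomized forms of the hypotheses rule out randomized algorithms. In particular, tolerant testing of isomorphism in the dense graph model then takes quasi-polynomial time, however few queries are made. The theorems also hold for the fractional (Gromov--Wasserstein) version of $\Delta$; see Remark~\ref{rem:frac}.

\paragraph{Isomorphic versus far apart.}
Next, we turn to distinguishing $\Delta=0$ from $\Delta\geq\e$, which is the task faced by a standard tester of isomorphism~\cite{FM}. This task is no harder than graph isomorphism and lies in $\mathrm{coAM}$, so an analogue of Theorem~\ref{thm:eth} is not to be expected. We prove two other lower bounds. The first is unconditional, and concerns the Weisfeiler--Leman (WL) algorithm, the main combinatorial approach to isomorphism.

\begin{theorem}[Logarithmic Weisfeiler--Leman dimension]\label{thm:wl}
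For every constant $\e>0$ there is a constant $c>0$ such that, for infinitely many $n$, there are $n$-vertex graphs $G$ and $H$ with $\Delta(G,H)\geq\frac12-\e$ that the $\lfloor c\log n\rfloor$-dimensional WL algorithm does not distinguish.
\end{theorem}

This is tight, since dimension $O(\e^{-1}\log n)$ distinguishes all graphs at distance $\e$ (Proposition~\ref{prop:wlupper}). For comparison, blowing up the graphs of Cai, F\"urer and Immerman~\cite{CFI} fools dimension $k$ only at a distance that vanishes as $k$ grows. By~\cite{AO}, Theorem~\ref{thm:wl} implies that $\Omega(\log n)$ levels of the sum-of-squares hierarchy for isomorphism fail on these graphs too.

The second bound applies to all algorithms. Two trilinear forms $T,T':(\F^d)^3\to\F$ are \emph{isomorphic} if there are invertible matrices $A,B,C$ such that $T(x,y,z)=T'(Ax,By,Cz)$ for all $x,y,z$. Exhaustive search decides this in time $2^{O(d^2)}$, and we know of no algorithm running in time $2^{O(d)}$. The problem is closely tied to isomorphism of $p$-groups~\cite{GQ}.

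\begin{theorem}[A reduction from tensor isomorphism]\label{thm:ti}
There are a constant $\e_1>0$ and an algorithm that, in time $2^{O(d)}$, maps two trilinear forms on $(\F^d)^3$ to two graphs. If the forms are isomorphic then so are the graphs, and otherwise the graphs are at distance at least $\e_1$.
\end{theorem}

\paragraph{What is not proved.}
Under ETH alone we lose a $\poly(\log\log n)$ factor in the exponent, which comes from the size of known PCPs. We do not determine how the exponent depends on $\e$. Nor do we show that exact graph isomorphism reduces to its gap version.

\subsection{Techniques}

The variables of a constraint satisfaction problem have names, whereas the vertices of a graph do not. In~\cite{GW}, names are restored by attaching a robustly self-ordered graph. That work also shows how to replace edge colors by gadgets, in bounded-degree graphs and for a bounded number of colors. Both steps lose constant factors. To reach distance $\frac12-\e$ we cannot set aside a fixed fraction of the vertex pairs for naming: almost every pair must carry both the names of its endpoints and a constraint between them.

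\paragraph{Removing colors without loss.}
We therefore start from matrices with arbitrarily many colors, where names are simply part of the colors. Each row and column is replaced by a cloud of vertices, and an entry of color $c$ by a bipartite gadget $F_c$. We need gadgets of different colors to be \emph{uncorrelated}, however the vertices of one are mapped to those of the other, and even on polynomially small subsets. A non-malleable two-source extractor provides this when the color is written into its inputs. As a result, a bijection gains over a random guess only on pairs whose color it preserves.

\paragraph{Undirected edges.}
An extractor has a first and a second argument, and non-malleability says nothing about a map that exchanges them. In~\cite{GW} the two sides are told apart by their degrees, which we cannot afford. Instead, we split each cloud into classes, and let the extractor's input length grow geometrically with the higher of the two classes involved. Gadgets of different lengths are uncorrelated for a simple entropy reason. If the lengths agree and the arguments are exchanged, then two independent vertices have met the same class, which is rare.

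\paragraph{Linear equations on a grid.}
Our hard matrices come from systems that have one linear constraint in each cell of a grid, between a vector owned by the row and a vector owned by the column. As in~\cite{CFI}, an assignment acts on the matrix by translations. A sparse system of $m$ equations fits into a grid of side $O(\sqrt m)$ with vectors of length $O(\sqrt m)$. This gives graphs with $n=2^{O(\sqrt m)}$ vertices, so time $2^{\Omega(m)}$ becomes $n^{\Omega(\log n)}$. A constant number of parallel repetitions widens the gap.

\subsection{Perspective}

Exact isomorphism can be decided in quasi-polynomial time~\cite{Bab}, and a recent preprint improves this to $n^{O(\log n)}$~\cite{HJ}. Earlier hardness results for approximate isomorphism concern multiplicative approximation~\cite{AKKV} or sparse graphs. The closest is due to O'Donnell, Wright, Wu and Zhou~\cite{OWWZ}. They encode random linear equations in sparse graphs, and use the robust asymmetry of random hypergraphs to obtain conditional hardness and sum-of-squares lower bounds. Their error is measured relative to the number of edges, so their graphs are at distance $o(1)$ in our sense. On the algorithmic side, Dahan, Grohe, Neuen and Novotn\'y~\cite{DGNN} study the additive problem in terms of the VC dimension of the graphs.

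Several of our ingredients are borrowed. Packing about $\sqrt m$ variables into one label is the birthday repetition of Aaronson, Impagliazzo and Moshkovitz~\cite{AIM}, and a version based on partitions appears in~\cite{BPR}. Our partition uses the classical three-stage routing of Clos. Lemma~\ref{lem:rep} is an easy case of parallel repetition~\cite{Raz}, in which the decay is governed by the communication needed to check an answer~\cite{PRW}. Using non-malleable extractors to rule out approximate symmetries of dense graphs is the idea of~\cite[Sec.~8]{GW}. The main new ingredient is Theorem~\ref{thm:colors}.

\subsection{Roadmap}

Section~\ref{sec:colors} presents the transformation from colored matrices to graphs, on which everything else relies. Section~\ref{sec:grid} develops linear systems on a grid. Theorems~\ref{thm:eth} and~\ref{thm:gapeth} are proved in Section~\ref{sec:time}. Theorems~\ref{thm:wl} and~\ref{thm:ti} are proved in Section~\ref{sec:perfect}, which does not depend on Section~\ref{sec:time}. Throughout, $\e$ is a constant on which hidden constants and polynomials may depend, and $\log$ has base~2.

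\section{The Colored Variant}\label{sec:colors}

We first define the ordered problem. Its rows and columns are mapped independently, and they may carry names, which we call blocks.

\begin{definition}[Matrix pairs and their values]
A \emph{matrix pair} $P$ consists of two finite sets $X$ and $Y$, each partitioned into \emph{blocks}, and two functions $\chi,\chi':X\times Y\to\Sigma$. A map from $X$ to $X$, or from $Y$ to $Y$, is \emph{admissible} if it sends every block into itself. The \emph{agreement} of admissible maps $f$ and $g$ is
\[
\Pr_{x\in X,\,y\in Y}\big[\chi(x,y)=\chi'(f(x),g(y))\big].
\]
We denote by $\val(P)$ the largest agreement of admissible bijections, and by $\val^*(P)$ the largest agreement of arbitrary admissible maps.
\end{definition}

\begin{theorem}[From colored matrices to graphs]\label{thm:colors}
For every constant $\e\in(0,1)$ there is a polynomial-time algorithm that maps a matrix pair $P$ to graphs $G$ and $H$ with $\poly(|X|\cdot|Y|)$ vertices such that
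\[
\frac{1-\val^*(P)}{2}-\e\ \leq\ \Delta(G,H)\ \leq\ \Big(\frac12+\e\Big)\cdot\big(1-\val(P)\big).
\]
In particular, if $\val(P)=1$, then $G$ and $H$ are isomorphic.
\end{theorem}

We stress that neither the number of colors nor the number of blocks affects the loss.

\subsection{The gadgets}

Non-malleable two-source extractors were introduced in~\cite{CG}. We use the following consequence of a construction of Li, obtained by keeping one output bit. (Li's extractor works for every min-entropy rate above $2/3$; see~\cite{Li26} for lower rates.)

\begin{theorem}[Explicit non-malleable extractors~\cite{Li23}]\label{thm:li}
There is a polynomial-time computable family $\nmE_w:\bits^w\times\bits^w\to\bits$ with the following property, for all large $w$. Let $Z_1,Z_2$ be independent random variables on $\bits^w$, each with min-entropy at least $0.9w$. Let $f,g:\bits^w\to\bits^w$, where $f$ has no fixed point. Then the pair
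\[
\big(\nmE_w(Z_1,Z_2),\ \nmE_w(f(Z_1),g(Z_2))\big)
\]
is within statistical distance $2^{-\Omega(w)}$ of the pair in which the first bit is replaced by an independent uniform bit.
\end{theorem}

In particular, the first bit is almost uniform, and the two bits are equal with probability almost $\frac12$. We need the tolerance for linear entropy loss. The extractor used in~\cite{GW} tolerates only a sublinear loss, which would make our graphs super-polynomially large.

\paragraph{Parameters.}
Let $L=|X|\cdot|Y|$ and $s=\lceil 6/\e\rceil$. Choose $w_0=\log L+O(1)$ such that $2^{w_0}\geq 2Ls^2$, and such that Theorem~\ref{thm:li} holds with error at most $1/s$ for all $w\geq w_0$. For $q\in[s]$ let $w_q=100^q\cdot w_0$, and let $W=w_s$. We write $U_{[k]}$ for the $k$-bit prefix of a string $U$.

\begin{construction}[The gadget of color $c$ and level $q$]
For $c\in\bits^{w_0}$, $q\in[s]$ and $U,V\in\bits^W$, let
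\[
F^q_c(U,V)=\nmE_{w_q}\big(c\,U_{[w_q-w_0]},\ c\,V_{[w_q-w_0]}\big),
\]
where juxtaposition denotes concatenation.
\end{construction}

\begin{lemma}[Different gadgets are uncorrelated]\label{lem:gadget}
Fix $c$ and $q$. Let $A,B\subseteq\bits^W$ each have size at least $2^{W-w_0}$, and let $f:A\to\bits^W$ and $g:B\to\bits^W$ be arbitrary. Suppose that $T:A\times B\to\bits$ has one of the following forms.
\begin{enumerate}
\item $T(U,V)=F^q_{c'}(f(U),g(V))$ for some $c'\neq c$.
\item $T(U,V)$ is a function of the $w_{q-1}$-bit prefixes of $f(U)$ and $g(V)$.
\end{enumerate}
Then $\Pr_{U\in A,\,V\in B}[F^q_c(U,V)\neq T(U,V)]$ differs from $\frac12$ by at most $3/s$.
\end{lemma}

\begin{proof}
Partition $A$ according to the last $W-w_q+w_0$ bits of $U$ and the $w_{q-1}$-bit prefix of $f(U)$. There are at most $2^{W-w_q+w_0+w_{q-1}}$ parts. Call a part \emph{large} if it has at least $2^{0.9w_q}$ elements. Since $w_0\leq w_{q-1}=w_q/100$, the fraction of $A$ that lies outside the large parts is at most
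\[
2^{-0.1w_q+2w_0+w_{q-1}}\leq 2^{-0.07w_q}\leq 2^{-w_0}\leq 1/s.
\]
Partition $B$ in the same way, using $g$. It suffices to show that the probability is within $1/s$ of $\frac12$ on each product $A'\times B'$ of large parts.

The map $U\mapsto c\,U_{[w_q-w_0]}$ is injective on $A'$. So for uniform $U\in A'$, its value $Z_1$ has min-entropy at least $0.9w_q$ and determines $U$. Define $Z_2$ from $V\in B'$ in the same way. Then $Z_1$ and $Z_2$ are independent, and $F^q_c(U,V)=\nmE_{w_q}(Z_1,Z_2)$.

If $T$ has the second form, then it is constant on $A'\times B'$, and we are done because $\nmE_{w_q}(Z_1,Z_2)$ is within $1/s$ of uniform. If $T$ has the first form, write $c'f(U)_{[w_q-w_0]}=\hat f(Z_1)$ and $c'g(V)_{[w_q-w_0]}=\hat g(Z_2)$. The map $\hat f$ has no fixed point on the support of $Z_1$, since it changes the prefix $c$ to $c'$. Extend it to a map on $\bits^{w_q}$ with no fixed point, extend $\hat g$ arbitrarily, and apply Theorem~\ref{thm:li}.
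\end{proof}

\subsection{The transformation}

We first merge the blocks into the colors. Let $\hat\chi(x,y)$ be the triple that consists of the block of $x$, the block of $y$, and $\chi(x,y)$. Define $\hat\chi'$ likewise from $\chi'$. At most $2L$ different triples occur in $\hat\chi$ and $\hat\chi'$ together, so we may encode them as distinct strings in $\bits^{w_0}$.

\begin{construction}[The graphs $G$ and $H$]\label{con:graphs}
Both graphs have the vertex set $X\times Y\times[s]\times\bits^W$. For a vertex $u=(x,y,p,U)$ we write $x(u)=x$ and $y(u)=y$, and we call $p$ its \emph{class} and $U$ its \emph{string}. Vertices of the same class are not adjacent. If $u$ has class $p$ and string $U$, and $v$ has class $q>p$ and string $V$, then
\[
G(u,v)=G(v,u)=F^q_{c}(U,V),\qquad\text{where } c=\hat\chi(x(u),y(v)).
\]
The graph $H$ is defined in the same way from $\hat\chi'$.
\end{construction}

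So each vertex acts as a row towards higher classes and as a column towards lower ones. The number of vertices is $Ls2^W=\poly(L)$, and the graphs can be constructed in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
A \emph{cell} is a set of $2^W$ vertices that differ only in their strings. There are $Ls$ cells.

\medskip\noindent\textbf{The upper bound.}
Let $f,g$ be admissible bijections that attain $\val(P)$, and map $(x,y,p,U)$ to $(f(x),g(y),p,U)$. Between two cells of the same class, all adjacencies are preserved. Between cells of different classes, all adjacencies are preserved if the relevant color is. Otherwise, by the first form in Lemma~\ref{lem:gadget}, at most a $\frac12+\frac3s$ fraction of them change. For each two distinct classes, the color is preserved for a $\val(P)$ fraction of the pairs of cells. The bound follows.

\medskip\noindent\textbf{The lower bound.}
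Fix an arbitrary bijection $\Pi$ from the vertices of $G$ to those of $H$. A \emph{piece} is a set $\mathcal C\cap\Pi^{-1}(\mathcal C')$, where $\mathcal C$ and $\mathcal C'$ are cells. It is \emph{small} if it has fewer than $2^{W-w_0}$ vertices. There are at most $(Ls)^2$ pieces, so the small ones contain at most an $Ls2^{-w_0}\leq1/s$ fraction of the vertices.

Select vertices $u$ and $v$ uniformly and independently. Let $p,q,p',q'$ be the classes of $u,v,\Pi(u),\Pi(v)$, respectively. We single out two kinds of pairs.
\begin{itemize}
\item The pair is \emph{exceptional} if $u$ or $v$ lies in a small piece, or if $\{p,p'\}\cap\{q,q'\}\neq\emptyset$. Each of the four classes is uniform in $[s]$, and $(p,p')$ is independent of $(q,q')$. So the pair is exceptional with probability at most $2/s+4/s=6/s$.
\item The pair is \emph{matched} if $p<q$ and $\hat\chi(x(u),y(v))=\hat\chi'(x(\Pi(u)),y(\Pi(v)))$, or if this holds with $u$ and $v$ exchanged.
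\end{itemize}
Both properties are determined by the pieces that contain $u$ and $v$.

\begin{claim}[Few pairs are matched]\label{clm:matched}
The pair $(u,v)$ is matched with probability at most $\val^*(P)$.
\end{claim}

\begin{proof}
Condition on all coordinates of $u$ except $x(u)$, and on all coordinates of $v$ except $y(v)$, and suppose that $p<q$. Then $x=x(u)$ and $y=y(v)$ are uniform and independent. Moreover, $x(\Pi(u))=f(x)$ and $y(\Pi(v))=g(y)$ for some fixed maps $f$ and $g$. The pair is matched only if $f$ keeps $x$ in its block, $g$ keeps $y$ in its block, and $\chi(x,y)=\chi'(f(x),g(y))$. Redefining $f$ and $g$ as the identity wherever they leave a block gives admissible maps, whose agreement is at least the probability of this event. The case $q<p$ is symmetric, and no pair with $p=q$ is matched.
\end{proof}

\begin{claim}[The remaining pairs behave like coin tosses]\label{clm:coins}
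Condition on pieces $A\ni u$ and $B\ni v$ for which the pair is neither exceptional nor matched. Then $G(u,v)\neq H(\Pi(u),\Pi(v))$ with probability at least $\frac12-\frac3s$.
\end{claim}

\begin{proof}
The pieces determine the four classes and the two relevant colors. We have $p\neq q$ and $p'\neq q'$, and we may assume that $p<q$. Identify the vertices of $A$, $B$, $\Pi(A)$ and $\Pi(B)$ with their strings. Each of these sets has at least $2^{W-w_0}$ elements, and on $A\times B$ the graph $G$ is a gadget $F^q_c$. Let $h=\max(p',q')$.
\begin{description}
\item[Case 1: $h<q$.] The value $H(\Pi(u),\Pi(v))$ depends only on the $w_h$-bit prefixes of the two image strings, and $w_h\leq w_{q-1}$. Apply Lemma~\ref{lem:gadget} with the second form.
\item[Case 2: $h>q$.] Exchange the roles of the graphs. The vertices $\Pi(u)$ and $\Pi(v)$ are uniform in $\Pi(A)$ and $\Pi(B)$, and between these sets, taken in the order of their classes, $H$ is a gadget of level $h$. The value $G(u,v)$ depends only on the $w_q$-bit prefixes of the strings of their preimages, and $w_q\leq w_{h-1}$. Apply Lemma~\ref{lem:gadget} with the second form, using the maps given by $\Pi^{-1}$.
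\item[Case 3: $h=q$.] Since the pair is not exceptional, $p'\neq q$. Hence $p'<q'=q$, and the order of the arguments is preserved. That is, $H(\Pi(u),\Pi(v))=F^q_{c'}(\Pi(u),\Pi(v))$, where $c'=\hat\chi'(x(\Pi(u)),y(\Pi(v)))$. Since the pair is not matched, $c'\neq c$. Apply Lemma~\ref{lem:gadget} with the first form. \qedhere
\end{description}
\end{proof}

By the two claims, $\Pi$ changes the adjacency of $(u,v)$ with probability at least
\[
\Big(\frac12-\frac3s\Big)\Big(1-\val^*(P)-\frac6s\Big)\ \geq\ \frac{1-\val^*(P)}{2}-\frac6s,
\]
and $6/s\leq\e$.
\end{proof}

\paragraph{Digest.}
We never showed that $\Pi$ respects the cells or the classes, and for bijections that gain only $\e$ over a random guess this would be false. The proof only cuts $\Pi$ into pieces, and shows that a pair of pieces gains nothing unless its color is preserved. This is why the lower bound involves arbitrary maps rather than bijections.

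\begin{remark}[Fractional alignments]\label{rem:frac}
One may relax $\Delta$ by replacing the bijection with a coupling of the uniform distributions on the two vertex sets, and drawing two independent pairs from it. This is the Gromov--Wasserstein distance between the adjacency predicates, and it is at most $\Delta$. The lower bound of Theorem~\ref{thm:colors} holds for it too. Indeed, the proof works for every $W\geq w_s$, and increasing $W$ by $e$ replaces each vertex by $2^e$ twins. By Birkhoff's theorem, every coupling is a limit of couplings induced by bijections between such blow-ups.
\end{remark}

\section{Linear Systems on a Grid}\label{sec:grid}

We now describe a family of matrix pairs for which the two values coincide.

\begin{definition}[Grid systems]
A \emph{grid system} $\Psi$ of \emph{length} $\ell$ and \emph{width} $t$ has a set $I$ of rows and a set $J$ of columns. Its unknowns are vectors $\alpha_i,\beta_j\in\F^\ell$, for $i\in I$ and $j\in J$. For every $(i,j)\in I\times J$ it has one constraint
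\[
\lambda_{ij}(\alpha_i)+\mu_{ij}(\beta_j)=c_{ij},
\]
where $\lambda_{ij},\mu_{ij}:\F^\ell\to\F^t$ are linear maps and $c_{ij}\in\F^t$. We denote by $\val(\Psi)$ the largest fraction of the constraints that one assignment satisfies.
\end{definition}

\subsection{From grid systems to graphs}

\begin{construction}[The matrix pair of a grid system]\label{con:pair}
Let $X=I\times\F^\ell$ and $Y=J\times\F^\ell$, where the first coordinate determines the block. Let
\[
\chi\big((i,a),(j,b)\big)=\lambda_{ij}(a)+\mu_{ij}(b),
\qquad
\chi'\big((i,a),(j,b)\big)=\lambda_{ij}(a)+\mu_{ij}(b)+c_{ij}.
\]
\end{construction}

\begin{proposition}[Distance reflects value]\label{prop:transport}
For every constant $\e\in(0,1)$, Constructions~\ref{con:pair} and~\ref{con:graphs} map a grid system $\Psi$ to graphs $G,H$ with $\poly(|I|\cdot|J|\cdot2^\ell)$ vertices, in time polynomial in this number and in the size of $\Psi$, such that
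\[
\frac{1-\val(\Psi)}{2}-\e\ \leq\ \Delta(G,H)\ \leq\ \Big(\frac12+\e\Big)\cdot\big(1-\val(\Psi)\big).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:colors}, it suffices to show that the matrix pair $P$ has $\val(P)=\val^*(P)=\val(\Psi)$. Admissible maps have the form $f(i,a)=(i,a+\alpha_i(a))$ and $g(j,b)=(j,b+\beta_j(b))$. By linearity, they preserve the entry at $((i,a),(j,b))$ if and only if $\alpha_i(a)$ and $\beta_j(b)$ satisfy the constraint $(i,j)$.

If the $\alpha_i$ and $\beta_j$ are constant functions, then $f$ and $g$ are bijections. This gives $\val(P)\geq\val(\Psi)$. For general maps, choose all $a_i,b_j\in\F^\ell$ uniformly and independently. The expected fraction of constraints satisfied by the vectors $\alpha_i(a_i)$ and $\beta_j(b_j)$ equals the agreement of $f$ and $g$. This gives $\val^*(P)\leq\val(\Psi)$.
\end{proof}

\subsection{Widening the gap}

Let $\Psi$ have width~1 and length $\ell$. Its \emph{power} $\Psi^t$ is the grid system with rows $I^t$, columns $J^t$, length $t\ell$ and width $t$ in which each unknown is a $t$-tuple of vectors in $\F^\ell$. The constraint of $(\vec i,\vec j)$ requires, for each $h\in[t]$, that the $h$-th vectors of the two unknowns satisfy the constraint $(i_h,j_h)$ of $\Psi$. Using a best assignment for $\Psi$ in every coordinate gives
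\begin{equation}\label{eq:power}
1-\val(\Psi^t)\leq t\cdot(1-\val(\Psi)).
\end{equation}
In the other direction, it is essential for us that $t$ does not depend on $\ell$.

\begin{lemma}[Parallel repetition for grid systems]\label{lem:rep}
For all $\delta,\e\in(0,1)$ there is $t=t(\delta,\e)$ such that every grid system $\Psi$ of width~1 with $\val(\Psi)\leq1-\delta$ has $\val(\Psi^t)\leq\e$.
\end{lemma}

\begin{proof}
Let $\kappa=\lceil2\ln(1/\e)/\delta\rceil$ and $t=\kappa+\lceil2(\kappa+\ln(1/\e))/\delta^2\rceil$. Fix an assignment $\alpha(\cdot),\beta(\cdot)$ for $\Psi^t$, and select $\vec i$ and $\vec j$ uniformly. Let $\mathcal E_h$ be the event that the $h$-th equation holds, and let $\mathcal E_S=\bigcap_{h\in S}\mathcal E_h$. Suppose that $\Pr[\mathcal E_{[t]}]>\e$. We show that for every $S$ with $|S|<\kappa$ there is $h\notin S$ such that
\begin{equation}\label{eq:step}
\Pr[\mathcal E_h\mid\mathcal E_S]\leq1-\delta/2.
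\end{equation}
Applying this $\kappa$ times yields a set $S$ with $\Pr[\mathcal E_S]\leq e^{-\delta\kappa/2}\leq\e$, a contradiction.

Fix $S$. Let $z$ record, for each $h\in S$, the indices $i_h,j_h$ and the bit $\lambda_{i_hj_h}(\alpha(\vec i)_h)$. Given $\mathcal E_S$, the record also determines the bits $\mu_{i_hj_h}(\beta(\vec j)_h)$ for $h\in S$. Hence, the event that $\mathcal E_S$ holds and the record is $z$ is a product set $A_z\times B_z\subseteq I^t\times J^t$. Let $\rho_z$ be its density among the pairs $(\vec i,\vec j)$ with the recorded indices. Then
\[
\Pr[z\mid\mathcal E_S]=\frac{\rho_z}{(|I||J|)^{|S|}\cdot\Pr[\mathcal E_S]}.
\]
There are at most $(2|I||J|)^{|S|}$ records. Taking expectations conditioned on $\mathcal E_S$, we get
\[
\E_z[\ln(1/\rho_z)]\ \leq\ \ln\E_z[1/\rho_z]\ \leq\ \ln\frac{2^{|S|}}{\Pr[\mathcal E_S]}\ \leq\ \kappa+\ln(1/\e).
\]
Let $\nu_{z,h}$ be the distribution of $(i_h,j_h)$ when $(\vec i,\vec j)$ is uniform in $A_z\times B_z$. By subadditivity of entropy, the relative entropies of the $\nu_{z,h}$ with respect to the uniform distribution, summed over $h\notin S$, are at most $\ln(1/\rho_z)$. Let $\tau_{z,h}$ be the statistical distance of $\nu_{z,h}$ from uniform. By Pinsker's inequality and concavity, some $h\notin S$ satisfies
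\[
\E_z[\tau_{z,h}]\leq\sqrt{\frac{\kappa+\ln(1/\e)}{2(t-|S|)}}\leq\frac\delta2.
\]

For this $h$ and a fixed $z$, define a random assignment for $\Psi$. For each $i\in I$, select $\vec i\in A_z$ uniformly subject to $i_h=i$, and let $\alpha_i=\alpha(\vec i)_h$. (If there is no such $\vec i$, let $\alpha_i=0$.) Define the $\beta_j$ from $B_z$ in the same way, independently. Since $A_z\times B_z$ is a product set, a constraint drawn from $\nu_{z,h}$ is satisfied with probability exactly $\Pr[\mathcal E_h\mid\mathcal E_S,z]$. A uniformly drawn constraint is satisfied with probability at most $1-\delta$. Therefore $\Pr[\mathcal E_h\mid\mathcal E_S,z]\leq1-\delta+\tau_{z,h}$, and averaging over $z$ gives~\eqref{eq:step}.
\end{proof}

\subsection{Placing a sparse system on a grid}

A \emph{sparse system} $\Phi$ is a list of linear equations over $\F$, each involving one, two or three variables. We denote by $\unsat(\Phi)$ the least number of equations that an assignment violates.

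\begin{lemma}[Exact routing]\label{lem:route}
There are an absolute constant $C_1$ and a polynomial-time algorithm that maps a sparse system $\Phi$ with $m$ equations to a grid system $\Psi$ of width~1 and length $r$, with $2r$ rows and $r$ columns, such that $m\leq2r^2\leq C_1m$ and
\[
1-\val(\Psi)=\frac{\unsat(\Phi)}{2r^2}.
\]
\end{lemma}

\begin{proof}
We first bound the degrees, as in~\cite{PY}. Give each occurrence of a variable its own copy. Add equalities between the copies of each variable along the edges of a constant-degree expander, chosen so that at least $|S|$ edges leave every set $S$ of at most half the copies. Resetting the copies of a variable to their majority value repairs at least as many equalities as it breaks original equations. So $\unsat(\Phi)$ is unchanged. The total number $M$ of occurrences now satisfies $m\leq M=O(m)$, and each variable occurs at most $D$ times, for an absolute constant $D\geq3$.

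Let $r=\lceil\sqrt M\rceil+D+1$. Greedily partition the equations into groups, each accounting for at most $r$ occurrences. Every group but the last accounts for more than $r-D$ of them, so there are at most $r$ groups. Do the same for the variables, and add empty groups to get $r$ of each kind. View each occurrence as an edge between the group of its equation and the group of its variable. This bipartite multigraph has maximum degree at most $r$. By K\"onig's theorem its edges can be properly colored with $r$ colors, in polynomial time.

The rows of $\Psi$ are the $2r$ groups, and its columns are the $r$ colors. The unknowns are as follows, each padded to $r$ bits.
\begin{itemize}
\item A group of variables holds a value for each of its variables.
\item A group of equations holds, for each of its equations, values for the occurrences in it that \emph{satisfy} it. That is, it holds the values of all occurrences but one, and the last value is an affine function of these.
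\item A color holds one bit $z_o$ for each occurrence $o$ of that color.
\end{itemize}
A group has at most one occurrence $o$ of a given color. If there is one, the constraint in the corresponding cell says that the group's value for $o$ equals $z_o$. If there is none, the constraint is $0=0$.

Suppose that an assignment violates $u$ equations of $\Phi$. Use it for the groups of variables, for all the bits $z_o$, and for the groups of equations, flipping one occurrence in each violated equation. This violates $u$ constraints of $\Psi$. Conversely, take any assignment for $\Psi$, and read an assignment for $\Phi$ off the groups of variables. Each equation that it violates contains an occurrence $o$ on which the two groups of $o$ disagree, so one of the two constraints involving $z_o$ is violated. These constraints are distinct for distinct equations.
\end{proof}

\section{Application to Approximating the Distance}\label{sec:time}

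By the sparsification lemma~\cite{IPZ}, ETH is equivalent to the statement that, for some $\gamma>0$, satisfiability of 3CNF formulas with $M$ clauses cannot be decided in time $O(2^{\gamma M})$. We use H{\aa}stad's reduction, applied to the quasi-linear PCP of Bafna, Minzer, Vyas and Yun. That PCP has constant alphabet size, so the reduction increases its size only by a constant factor.

\begin{theorem}[Quasi-linear hardness of linear equations~\cite{BMVY,Has}]\label{thm:pcp}
For every constant $\eta>0$ there are a constant $C_0$ and a polynomial-time algorithm that maps a 3CNF formula with $M$ clauses to a sparse system $\Phi$ with $m=O(M(\log M)^{C_0})$ equations. If the formula is satisfiable then $\unsat(\Phi)\leq\eta m$, and otherwise $\unsat(\Phi)\geq m/3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $\delta=1/(3C_1)$, take $t=t(\delta,\e)$ from Lemma~\ref{lem:rep}, and let $\eta=\e/t$. Given a formula with $M$ clauses, obtain $\Phi$ by Theorem~\ref{thm:pcp} and $\Psi$ by Lemma~\ref{lem:route}. Apply Proposition~\ref{prop:transport} to $\Psi^t$, with error $\e/2$, and obtain $G$ and $H$.
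\begin{description}
\item[Case 1: the formula is satisfiable.] Then $1-\val(\Psi)\leq\eta$. By~\eqref{eq:power} we have $1-\val(\Psi^t)\leq\e$, and so $\Delta(G,H)\leq\e$.
\item[Case 2: the formula is unsatisfiable.] Then $1-\val(\Psi)\geq\delta$. By Lemma~\ref{lem:rep} we have $\val(\Psi^t)\leq\e$, and so $\Delta(G,H)\geq\frac{1-\e}{2}-\frac\e2=\frac12-\e$.
\end{description}
The system $\Psi^t$ has $\poly(r)$ rows and columns and length $tr$, where $r=O(\sqrt m)$. Hence, the running time of the reduction and the number $n$ of vertices are both at most $2^{O(\sqrt{M(\log M)^{C_0}})}$. An algorithm with running time $2^{(\log n)^2/(\log\log n)^{C_0+1}}$ would therefore decide satisfiability in time $2^{O(M/\log M)}$, contradicting ETH.
\end{proof}

Gap-ETH~\cite{Din,MR} states that, for some $\gamma>0$, no algorithm running in time $O(2^{\gamma M})$ distinguishes satisfiable 3CNF formulas with $M$ clauses from formulas in which every assignment violates at least $\gamma M$ clauses. As usual, we may assume that each clause has three distinct variables.

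\begin{proof}[Proof of Theorem~\ref{thm:gapeth}]
Replace each clause by seven equations, stating that the sum of each nonempty subset of its literals is~1. An assignment that satisfies the clause violates exactly three of them, and any other assignment violates all seven. The resulting system has $m=7M$ equations. It has $\unsat(\Phi)=3M$ if the formula is satisfiable, and $\unsat(\Phi)\geq3M+4\gamma M$ in the other case.

Apply Lemma~\ref{lem:route}, and then Proposition~\ref{prop:transport} with error $\e_0=\gamma/(20C_1)$. The distance $\Delta(G,H)$ is within $\e_0$ of $\unsat(\Phi)/(4r^2)$. The values of the latter in the two cases differ by at least
\[
\frac{\gamma M}{r^2}\geq\frac{2\gamma}{7C_1}>4\e_0.
\]
So an additive $\e_0$-approximation of $\Delta(G,H)$ distinguishes the cases. The reduction takes time $2^{O(\sqrt M)}$, and $\log n=O(\sqrt M)$. For a small enough $c>0$, time $n^{c\log n}$ is at most $2^{\gamma M}$, contradicting Gap-ETH.
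\end{proof}

\paragraph{Digest.}
The second proof relies on the reduction being lossless in the \emph{value}, since its two cases lie near the same constant. The first proof needs almost perfect completeness instead, because repetition multiplies the completeness error by $t$. Completeness cannot be made perfect along these lines, as satisfiability of a grid system is decided by Gaussian elimination.

\section{Isomorphic Graphs versus Graphs that are Far Apart}\label{sec:perfect}

\subsection{The Weisfeiler--Leman algorithm}

We use the \emph{bijective $k$-pebble game} on $G$ and $H$. In each round, Spoiler picks up one of $k$ pairs of pebbles, Duplicator names a bijection between the vertex sets, and Spoiler places the pair on a vertex and its image. Spoiler wins if the pebbled pairs ever fail to define an isomorphism between the induced subgraphs. For $k\geq2$, Duplicator can play forever if and only if the $(k-1)$-dimensional WL algorithm does not distinguish $G$ from $H$~\cite{CFI,Hel}.

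\begin{proof}[Proof of Theorem~\ref{thm:wl}]
We may assume that $\e<1$. Let $r$ be a large multiple of $100$, and let $\ell=r/10$. There are vectors $e_1,\dots,e_r\in\F^\ell$ any $r/100$ of which are linearly independent. They can be chosen greedily, since there are at most $2^{0.081r}<2^\ell$ sums of fewer than $r/100$ earlier vectors. Let $\Psi$ be the grid system of width~1 with $I=J=[r]$ and constraints
\[
\ip{e_j}{\alpha_i}+\ip{e_i}{\beta_j}=c_{ij}.
\]
There are $2^{0.2r^2}$ assignments. Each satisfies at least $90\%$ of the constraints for at most $2^{0.47r^2}$ of the $2^{r^2}$ choices of $(c_{ij})$. So we can fix $(c_{ij})$ such that $\val(\Psi)\leq0.9$.

Let $t=t(0.1,\e)$, and let $G,H$ be the graphs obtained from $\Psi^t$ by Proposition~\ref{prop:transport}, with error $\e/2$. Then $\Delta(G,H)\geq\frac12-\e$, and the number $n$ of vertices satisfies $r/10\leq\log n=O(r)$. It remains to show that Duplicator wins with $k=\lfloor r/(100t)\rfloor$ pebble pairs.

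\medskip\noindent\textbf{Partial solutions.}
A \emph{partial solution} on $I_0\subseteq I$ and $J_0\subseteq J$ consists of vectors $(\alpha_i)_{i\in I_0}$ and $(\beta_j)_{j\in J_0}$ that satisfy all constraints in $I_0\times J_0$. If $|J_0|\leq r/100$, then it extends to any new row $i$, because the equations on $\alpha_i$ have independent left-hand sides. Likewise, if $|I_0|\leq r/100$, then it extends to any new column.

A vertex has the form $((\vec i,\vec a),(\vec j,\vec b),p,U)$, and we call $(\vec i,\vec j)$ its \emph{index}. A partial solution \emph{covers} the vertex if $\vec i\in I_0^t$ and $\vec j\in J_0^t$. In that case the \emph{shift} of the vertex is obtained by adding $\alpha_{i_h}$ to $a_h$ and $\beta_{j_h}$ to $b_h$, for every $h\in[t]$. Shifting permutes the vertices of each covered index, and it keeps classes and strings. By the calculation in Proposition~\ref{prop:transport}, any two covered vertices $u,v$ with shifts $u',v'$ satisfy $\hat\chi(x(u),y(v))=\hat\chi'(x(u'),y(v'))$. Hence, shifting is an isomorphism between the subgraphs of $G$ and $H$ induced by the covered vertices.

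\medskip\noindent\textbf{The strategy.}
Duplicator maintains a partial solution that covers the pebbled vertices of $G$ and shifts each of them to its partner in $H$. When a pair is picked up, she restricts the solution to the rows and columns that occur in the indices of the remaining pebbles. At most $t(k-1)$ of each remain. For every index, she chooses an extension that covers it. This requires adding at most $t$ rows and $t$ columns, which is possible since $tk\leq r/100$. Her bijection shifts the vertices of each index by the extension chosen for that index. Once Spoiler places the pair, she adopts the extension chosen for the index of his vertex. The invariant is preserved, so she never loses.
\end{proof}

The matching upper bound follows from a known sampling argument (cf.~\cite{AFK,DGNN}). We include the proof for completeness.

\begin{proposition}[Logarithmic dimension suffices]\label{prop:wlupper}
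If Duplicator wins the bijective game on $n$-vertex graphs $G,H$ with $\lceil2\e^{-1}\ln n\rceil+2$ pebble pairs, then $\Delta(G,H)\leq4\e$.
\end{proposition}

\begin{proof}
By a union bound, there is a sequence of $\lceil2\e^{-1}\ln n\rceil$ vertices of $G$ such that any two vertices with the same adjacencies to the sequence have neighborhoods that differ in at most $\e n$ places. Spoiler pebbles this sequence. Partition both graphs according to the adjacencies to the pebbled vertices. Since Duplicator survives the use of the two remaining pebble pairs, corresponding parts have equal sizes and corresponding pairs of parts have equal edge densities.

In $G$, resampling both endpoints of a random pair within their parts changes its adjacency with probability at most $2\e$. For a pair of parts with density $\rho$, this happens with probability $2\rho(1-\rho)\geq\min(\rho,1-\rho)$. So $G$ differs from the majority value of the relevant pair of parts on at most a $2\e$ fraction of all ordered pairs. The same holds for $H$, with the same majority values. Any bijection that respects the parts thus changes at most a $4\e$ fraction of the adjacencies.
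\end{proof}

\subsection{Tensor isomorphism}

Here we apply Theorem~\ref{thm:colors} directly. The rows and columns have no names, and inner products are used to force the maps to be linear.

\begin{proof}[Proof of Theorem~\ref{thm:ti}]
Let $X=Y=(\F^d)^3$, each forming a single block. Write a row as $(x,y,\zeta)$ and a column as $(\xi,\eta,z)$, and let
\[
\chi\big((x,y,\zeta),(\xi,\eta,z)\big)=\big(\ip x\xi,\ \ip y\eta,\ \ip\zeta z,\ T(x,y,z)\big).
\]
Define $\chi'$ in the same way from $T'$, and call this matrix pair $P$. If $A,B,C$ form an isomorphism of $T$ and $T'$, then the bijections
\[
(x,y,\zeta)\mapsto(Ax,By,C^{-\top}\zeta)
\quad\text{and}\quad
(\xi,\eta,z)\mapsto(A^{-\top}\xi,B^{-\top}\eta,Cz)
\]
show that $\val(P)=1$. Let $\delta=1/3000$. We show that if $\val^*(P)\geq1-\delta$, then the forms are isomorphic. The theorem then follows from Theorem~\ref{thm:colors}, applied with error $\delta/4$, for $\e_1=\delta/4$.

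Let $f=(f_1,f_2,f_3)$ and $g=(g_1,g_2,g_3)$ have agreement at least $1-\delta$.

\begin{claim}[The maps are mostly linear]\label{clm:linear}
There is an invertible matrix $A$ such that $f_1(x,y,\zeta)=Ax$ for all but a $100\delta$ fraction of the rows.
\end{claim}

\begin{proof}
For $a,x\in\F^d$, define Boolean functions on the columns $\omega=(\xi,\eta,z)$ by $\Gamma_a(\omega)=\ip a{g_1(\omega)}$ and $\Lambda_x(\omega)=\ip x\xi$. Both depend linearly on their subscripts, and distinct $\Lambda_x$ are at relative distance $\frac12$. Call a row $(x,y,\zeta)$ \emph{good} if $\Gamma_{f_1(x,y,\zeta)}$ is $0.01$-close to $\Lambda_x$. By Markov's inequality, all but a $100\delta$ fraction of the rows are good.

More than half of the vectors $x$ appear in good rows, so every $x$ is a sum of two such vectors. Hence, for every $x$ there is $A(x)$ such that $\Gamma_{A(x)}$ is $0.02$-close to $\Lambda_x$. The map $A$ is injective, and so it is bijective. Consequently every $\Gamma_a$ is $0.02$-close to $\Lambda_{A^{-1}(a)}$, and therefore $\Gamma_a$ can be $0.04$-close to $\Lambda_x$ only if $a=A(x)$. This implies both that $A(x)+A(x')=A(x+x')$ and that $f_1(x,y,\zeta)=A(x)$ on good rows.
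\end{proof}

The same argument gives an invertible $B$ such that $f_2=By$ on all but a $100\delta$ fraction of the rows. With rows and columns exchanged, it gives an invertible $C$ such that $g_3=Cz$ on all but a $100\delta$ fraction of the columns. The fourth component of the color now shows that
\[
\Pr_{x,y,z}\big[T(x,y,z)\neq T'(Ax,By,Cz)\big]\leq301\delta<\tfrac18.
\]
A nonzero trilinear form over $\F$ is nonzero on at least $\frac18$ of its inputs. So the two forms are equal everywhere.
\end{proof}

\end{document}
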